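# A short proof of the bi-Lipschitz model theorem by degree theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Minsky's Lipschitz model map for a Kleinian surface group is homotopic to a uniformly bi-Lipschitz homeomorphism. A degree count shows that the map is coarsely injective. Waldhausen's theorem, applied to finitely many configurations, then makes it a homeomorphism. Cusps and geometrically finite ends are allowed.

## 1. Introduction

Let $S$ be a compact connected oriented surface with $\chi(S)<0$. Let $\rho:\pi_1S\to \mathrm{PSL}_2\mathbb C$ be discrete and faithful, with peripheral elements parabolic, and let $N=\mathbb H^3/\rho(\pi_1S)$.

From the end invariants $\nu$ of $N$, Minsky [Mi] builds an extended model manifold $M=ME_\nu$. It contains disjoint open tubes, each with a meridian coefficient $\omega$. Given $k$, call a tube *big* if $|\omega|\ge k$ (this includes all cusps), and *small* otherwise. Let $M[k]$ be the complement of the big tubes, and $N[k]$ the complement of the corresponding Margulis tubes and cusps. Both carry path metrics.

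**Theorem 1.** *There are $K'$ and $k$, depending only on $S$, such that for every $\rho$ there is a $K'$-bi-Lipschitz homeomorphism $M[k]\to N[k]$ that preserves marking and orientation and extends to a conformal homeomorphism $\partial_\infty M\to\partial_\infty N$.*

**Previous proofs.** The theorem is due to Brock, Canary and Minsky [BCM]. Starting from Minsky's Lipschitz map, they embed a system of model surfaces in $N$, prove that their topological order is preserved, and extend over the regions between them.

Soma [So, Theorem 5.1] shortened this, starting from the same map. He uses least-area surfaces, Otal's unlinking theorem, limits of hyperbolic manifolds and a structure theorem for long product regions. He also needs separate arguments ordering the surfaces in product regions and along tubes.

Bowditch [B1] and Rees [R] prove the ending lamination theorem by coarse equivalence with other models. The later version of [B1] also obtains a bi-Lipschitz model.

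**What is new.** Like [BCM] and [So], we start from Minsky's Lipschitz model theorem, which we do not reprove. We replace the whole passage from it to Theorem 1, and use none of the tools just listed. In particular, we never compare the order of two surfaces in $N$. There are two main steps.

1. *Degree gives coarse injectivity* (§5). The preimage of a point splits into boundedly many clusters, and one has non-zero degree. Near that cluster one sees a finite-index subgroup of the local fundamental group. One count in the hierarchy then excludes every other cluster.
2. *Local homeomorphisms need never be matched* (§§6–7). Waldhausen's theorem straightens the map over any one ball. The model has bounded width as a graph, so widely separated balls already cut it into bounded parts. Waldhausen's theorem fills in those parts.

Several ingredients have precedents. Counting short loops appears in [So, Lemma 4.3], and our hierarchy count is in the style of [MM, §6] and [Mi, §9]. Proposition 4 is known from [B1, So], and Proposition 9 is in the spirit of Brown–Tucker [BT]. We prove both here, and claim no priority for the individual topological statements.

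**Conventions.** "Bounded" and "uniform" mean in terms of $S$ and any stated parameters. A map $f$ is a *homeomorphism over* $C$ if $f^{-1}(C)\to C$ is a homeomorphism. We write $\operatorname{Fr}$ for frontier and $\xi(S_{g,b})=3g-3+b$. A pair of pants has only one Kleinian surface group, so we assume $\xi=\xi(S)\ge1$.

## 2. Results used

### The model

We use Minsky's original model. The following facts describe its construction [MM, §5], [Mi, §§5, 8].

**(M1)** A resolution of the hierarchy gives pants decompositions $p_i$, indexed by an interval in $\mathbb Z$. Each curve that occurs does so for an interval of indices.

With $p_i$ comes a *slice*: at most $\xi$ geodesics $h$ in curve graphs of non-annular subsurfaces $D(h)$, each with a marked simplex contained in $p_i$. We omit annular geodesics. A step $i\to i+1$ advances one geodesic $h$ of the slice by one edge, and no edge is traversed twice. Any geodesic entering the slice at this step has domain properly contained in $D(h)$.

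**(M2)** The decomposition changes exactly when $\xi(D(h))=1$. Then one curve $e^-$ is replaced by a curve $e^+$ crossing it. Such a step gives a *block*: $D(h)\times[-1,1]$ with trenches along $e^-$ below and $e^+$ above. Blocks have finitely many isometry types.

Each pair of pants is the gluing surface between the block creating it and the block destroying it. If one of these is missing, its place is taken by a *boundary block*. There are boundedly many boundary blocks, and "block" alone will exclude them.

**(M3)** The complement $M_0$ of the cusps of $\partial S$ is $S\times\mathbb R$. Each curve $v$ of the resolution has one tube, of the form (annulus about $v$) $\times$ (interval). Small tubes have bounded diameter and geometry.

The *exterior* of $M$ is $\Sigma\times[0,\infty)$ with metric $e^{2s}\sigma+ds^2$. Here $(\Sigma,\sigma)$ is the conformal boundary, with its hyperbolic thin parts rescaled to flat cylinders of fixed circumference. The boundary blocks together with $\{0\le s\le2\}$ are uniformly bi-Lipschitz to $\Sigma\times[0,1]$.

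We need one standard property of resolutions, due to Masur and Minsky. See [BMM, Theorem 2.6], and [Mo, §3.1] for this formulation. Here $d_Z$ is subsurface projection distance.

**(M4) No backtracking.** There is a uniform $c$ such that, for $a\le i\le b$ and every subsurface $Z$ with $\xi(Z)\ge1$,
$$d_Z(p_a,p_i)+d_Z(p_i,p_b)\le d_Z(p_a,p_b)+c.$$

**Lipschitz model theorem** (extended form, [Mi]). *There are uniform $K,k$ and a proper degree-one map $f:M\to N$ inducing $\rho$ with these properties.*

- *It takes each big tube to the corresponding $\epsilon_1$-Margulis tube or cusp.*
- *It restricts to a $K$-Lipschitz map $M[k]\to N[k]$.*
- *It takes the exterior $K$-bi-Lipschitz homeomorphically onto the exterior of the augmented convex core, and the rest of $M$ into that core. It extends conformally at infinity.*

Here $\epsilon_1$ is a fixed constant below the Margulis constant, and the augmented core contains the thin part. As in Minsky's proof, $k$ is so large that the cores of the removed tubes have length at most $\epsilon_1/2$. Their radii are therefore bounded below. By Bonahon's theorem, the complement $N_0$ of the cusps of $\partial S$ in $N$ is also $S\times\mathbb R$.

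### Classical topology

All manifolds are oriented. We use the loop and sphere theorems and the following.

**(T1)** A proper boundary-preserving map of connected manifolds of non-zero degree is onto, and its image on $\pi_1$ has finite index. For degree $\pm1$ the index is one.

**(T2)** Two disjoint simple curves in the boundary of a 3-manifold that are homotopic and non-trivial in the manifold cobound an embedded annulus [SW].

**(T3)** Fundamental groups of compact surfaces and Haken manifolds are residually finite [H2], hence Hopfian: their surjective endomorphisms are injective.

**(T4)** A homotopy equivalence of compact surfaces, or of compact irreducible 3-manifolds with non-empty boundary, that restricts to a homeomorphism of boundaries is homotopic rel boundary to a homeomorphism (Nielsen; Waldhausen [W]; see [H1, Chapter 13]).

### PL approximation

Our triangulations have uniformly bounded valence and unit regular simplices. A manifold of bounded geometry is uniformly bi-Lipschitz to such a complex; see [B2] for the case with boundary.

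A family of PL maps has *finite type* if only finitely many restrictions to a simplex occur, up to simplicial isomorphism of the source and of the subcomplex carrying the image. Homeomorphisms of finite type are uniformly bi-Lipschitz. By relative simplicial approximation, uniformly Lipschitz maps have finite-type approximations of any fixed accuracy.

In dimension three, uniformly bi-Lipschitz embeddings likewise have approximations by finite-type embeddings, at any fixed distance from the edge of the domain. This is Moise's approximation theorem with Carleson's finiteness argument; see [V, LT]. One colours small cells with boundedly many colours, so that cells of one colour are far apart, and extends over one colour at a time by the relative form of Moise's theorem. By Arzelà–Ascoli, finitely many local choices suffice at each stage. We need this only in the exterior.

## 3. The model map in combinatorial form

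Let $X=M[k]\setminus\{s>2\}$. Its boundary consists of the boundaries of the big tubes and the *outer boundary* $\partial_oX=\{s=2\}$.

**Cuts and pieces.** Join the pants of $p_i$ by an annulus across each small tube whose curve lies in $p_i$. Call the components of the resulting surface the *floors of $p_i$*. A floor that survives a step is counted only once. Floors are properly embedded in $X$ and isotopic in $M$ to essential level subsurfaces, so they are $\pi_1$-injective.

A floor has bounded diameter and is determined by its pants. Hence boundedly many floors meet any block or small tube, and we can push them apart, in order of time, keeping their geometry bounded. They divide $X$ into one bounded region for each block and one region for each boundary block. Divide the latter regions further by vertical annuli over evenly spaced circles in those flat cylinders of $\Sigma$ that belong to big tubes. Each such annulus joins a big tube to $\partial_oX$.

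Call the floors and these annuli *cuts*, and the closures of the complementary regions *pieces*. Pieces have bounded size, and each contains a block or meets $\partial_oX$ in a surface. Since cuts are $\pi_1$-injective,

$$\text{every connected union of pieces is }\pi_1\text{-injective in }X. \tag{1}$$

A graph has *width at most $w$* if its vertices can be numbered by distinct integers so that each gap $t\in\mathbb Z+\frac12$ is crossed by at most $w$ edges.

**Lemma 2.** *The graph dual to the cuts has bounded width.*

*Proof.* Order the blocks by time. The edges crossing a gap are floors of a single $p_i$, so there are at most $|\chi(S)|$ of them. The rest of the graph consists of boundedly many vertices, edges, paths and rays. Interleaving each of these monotonically with the given order adds a bounded amount to the width. ∎

**Normalization.** Every block contains two non-commuting loops of bounded length. Every point of $M[k]$ is boundedly close to a block or to the exterior, and $f$ is onto. So the Margulis lemma bounds the injectivity radius of $N$ below on $N[k]$, and $N[k]$ has bounded geometry.

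Triangulate $M[k]$ and $N[k]$, with the cuts and $\partial_oX$ as subcomplexes. Replace $f$ by a close boundary-preserving approximation of finite type that embeds $\{s\ge1\}$. If the approximation is close enough, it is a homeomorphism over $f(\{s\ge2\})$. Its values at infinity are unchanged.

Put $Y=N[k]\setminus f(\{s>2\})$ and $\partial_oY=f(\partial_oX)$, and subdivide so that these are subcomplexes. We now have a proper degree-one map of finite type
$$f:(X,\partial X)\to(Y,\partial Y).$$
It is a homeomorphism over $\partial_oY$. It is bijective on boundary components, so it has degree one on each. Both manifolds are irreducible, since a ball in $M$ or $N$ contains no tube and no component of the exterior.

From now on, homotopies of $f$ are proper homotopies of pairs, fixed on $\partial_oX$. **It suffices to homotope $f$ to a homeomorphism of finite type.**

**Lemma 3.** *The preimage of a ball $B(y,R)\subset Y$ meets at most $m(R)$ pieces.*

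*Proof.* If such a piece contains a block, its curve $e^-$ is represented by a loop of bounded length through $y$. The injectivity radius bound allows only boundedly many such homotopy classes in $N$, and distinct blocks have distinct $e^-$. Any other piece contains a triangle of $\partial_oX$. The images of these triangles have disjoint interiors and definite area, and lie boundedly close to $y$. ∎

**Limits.** Take any sequence of these maps $f_n:X_n\to Y_n$, with base points $x_n$. For each radius there are only finitely many possibilities for the combinatorial balls about $x_n$ and $f_n(x_n)$, together with their orientations, cuts, outer boundaries and the map. On a diagonal subsequence these data are eventually constant for every radius. They define a *limit* $f_\infty:X_\infty\to Y_\infty$. Each compact part of the limit is identified with a part of $X_n$ or $Y_n$ for large $n$.

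By Lemma 3, $f_\infty$ is proper. Property (1) holds in $X_\infty$. Also, $X_\infty$ and $Y_\infty$ are irreducible. Indeed, an essential loop of bounded length passes through every point of $X_n$ and of $Y_n$, so an embedded 3-ball lies within bounded distance of its boundary sphere.

## 4. The fundamental group

**Proposition 4.** *The map $f_*:\pi_1X\to\pi_1Y$ is an isomorphism.*

*Proof.* It is onto by (T1). Identify $N_0$ with $S\times\mathbb R$ so that $f:M_0\to N_0$ respects the marking and the two ends.

Take finitely many big solid tori $U_1,\dots,U_m$, with curves $v_j$ and corresponding Margulis tubes $T_j$. Choose level cores at distinct heights, and number the tubes from bottom to top. The vertical annulus rising from the top of $U_j$ misses $U_1,\dots,U_j$. Its image shows that a longitude of $T_j$ is homotopic to $v_j\times\{t\}$, for large $t$, in the complement of $T_1,\dots,T_j$.

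By (T2), applied in $S\times[-t,t]$ minus these tubes, the two curves cobound an embedded annulus. So $T_j$ can be isotoped to a level position above $T_1,\dots,T_{j-1}$ without moving them. Induction on $j$ gives a homeomorphism
$$M_0\setminus\textstyle\bigcup U_j\;\cong\; N_0\setminus\bigcup T_j.$$
The map $f$ between these two manifolds has degree one. By (T1) and (T3), it is injective on $\pi_1$.

Now let $\alpha$ be a loop in $X$ with $f\alpha$ trivial in $Y$. Choose a slab $S\times[-t,t]$ containing $\alpha$, and let the $U_j$ be all the big solid tori meeting it. Then $\alpha$ is trivial in $M_0\setminus\bigcup U_j$. The slab minus these tubes has $\pi_1$-injective frontier, so $\alpha$ is already trivial there. Thus $\alpha$ is trivial in the complement of all big solid tori. That complement deformation retracts to $X$. ∎

## 5. Coarse injectivity

The next lemma is our only use of the geodesics of the hierarchy.

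**Lemma 5.** *Let $\Delta$ be a block with curves $e^\pm$. Suppose non-zero powers of both are represented by loops of length at most $L$ in a floor $F$. Then $d_X(\Delta,F)$ is bounded in terms of $L$.*

*Proof.* Let $\Delta$ come from the step $a\to a+1$, and let $F$ be a floor of $p_b$. Suppose $b>a$ and put $v=e^-$. The case $b\le a$ is symmetric, with $v=e^+$. Since $F$ has bounded geometry, the intersection number $i(v,p_b)$ is bounded.

Call a subsurface *relevant* if $v$ meets it essentially. For relevant $Z$ with $\xi(Z)\ge1$, the distance $d_Z(p_a,p_b)$ is bounded, because $v\in p_a$. By (M4), a geodesic with relevant domain advances at most $c=c(L)$ times during $[a,b]$.

Let $n_j$ count the steps in $[a,b]$ whose domain is relevant and has complexity at least $j$. A subsurface containing a relevant one is relevant. So by (M1), a geodesic with relevant domain of complexity $j$ that moves during $[a,b]$ either belongs to the slice at time $a$ or enters at one of the $n_{j+1}$ steps. Hence
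$$n_{\xi+1}=0,\qquad n_j\le n_{j+1}+c\,\xi\,(1+n_{j+1}),$$
and $n_1$ is bounded.

The curve $v$ lies in no $p_i$ with $i>a$. So it crosses a pair of pants of $p_b$, necessarily one in $F$. This pair of pants was created at a step $i\to i+1$ with $a\le i<b$, by a block with relevant domain. If $i>a$, then $v$ also crosses a pair of pants on the bottom of that block, and we repeat. We reach $\Delta$ through a chain of at most $n_1$ adjacent blocks. ∎

**Proposition 6.** *For every $R$ there is a uniform $R'$ such that $d_Y(fx,fx')\le R$ implies $d_X(x,x')\le R'$.*

*Proof.* Otherwise there are $f_n,x_n,x_n'$ with $d(f_nx_n,f_nx_n')\le R$ and $d(x_n,x_n')\to\infty$. We pass to subsequences freely.

Let $Y_\infty$ be the limit based at $f_n(x_n)$, and choose a generic $y\in Y_\infty$. By Lemma 3, $f_n^{-1}(y)$ has boundedly many points. Their local degrees sum to $1$. Group them into clusters whose diameters stay bounded and whose mutual distances tend to infinity. Some cluster has non-zero sum; choose $z_n$ in it. Then the limit $f_\infty:X_\infty\to Y_\infty$ based at $z_n$ has non-zero degree. Exchanging $x_n$ and $x_n'$ if necessary, we have $d(x_n,z_n)\to\infty$.

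Suppose the piece containing $x_n$ meets $\partial_oX_n$. Take a vertex of that intersection; we may assume its image is a fixed point of $Y_\infty$. Since $f_\infty$ is onto, this point has a second preimage at bounded distance from $z_n$. That is impossible, as $f_n$ is a homeomorphism over $\partial_oY_n$.

So the piece contains a block $\Delta_n$. Represent its curves $e_n^\pm$ by edge loops $\alpha_n^\pm$ of bounded length in the piece, with a common base point. We may assume their images are fixed loops in $Y_\infty$. By (T1), there are $q\ge1$ and based loops $\beta^\pm$ in $X_\infty$ whose images are simultaneously conjugate to the $q$-th powers of these two loops. By Proposition 4, the pairs
$$(\beta^-,\beta^+)\quad\text{and}\quad\big((\alpha_n^-)^q,(\alpha_n^+)^q\big)$$
are conjugate in $\pi_1X_n$ for large $n$.

Let $P\subset X_\infty$ be a finite connected union of pieces containing $\beta^\pm$. Fix a large $n$, so that $P$ misses $\alpha_n^\pm$. In the universal cover of $X_n$, the group $\langle\beta^-,\beta^+\rangle$ preserves a component $\tilde P$ of the preimage of $P$. It also preserves a component of the preimage of $\alpha_n^-\cup\alpha_n^+$. It therefore preserves the unique frontier component of $\tilde P$ that separates the two.

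Consequently $\beta^\pm$ are homotopic *within $P$* to loops $\gamma^\pm$ in a single cut $F$. This cut is a floor, since the group is non-abelian.

The objects $P$, $F$ and $\gamma^\pm$ lie in $X_\infty$, so the same ones serve for all large $n$. Thus the $q$-th powers of $e_n^\pm$ have representatives of fixed length in $F$. Lemma 5 bounds $d(\Delta_n,F)$ independently of $n$. This contradicts $d(x_n,z_n)\to\infty$. ∎

**Corollary 7.** *Every limit $f_\infty$ has degree one and is an isomorphism on $\pi_1$. It is homotopic to a map that is a homeomorphism over $\partial Y_\infty$.*

*Proof.* By Proposition 6, the limit contains the entire $f_n$-preimage of each of its target points. So it has degree one, is onto on $\pi_1$, and is a homeomorphism over the outer boundary. A loop with trivial image is trivial in $X_n$ by Proposition 4. By (1) it is trivial in a fixed finite union of pieces, hence in $X_\infty$.

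We claim that $f_\infty$ is injective on the remaining boundary components. Suppose $x,x'\in\partial X_\infty$ have images joined by a path $\beta$ in $\partial Y_\infty\setminus\partial_oY_\infty$. Choose a path $\alpha$ from $x$ to $x'$ with $f_\infty\alpha\simeq\beta$ rel endpoints, and a finite connected union of pieces $P\supset\alpha$.

In $X_n$, both points lie on one tube boundary $A$, and $\pi_1A$ maps onto $\pi_1f_n(A)$. By Proposition 4, $\alpha$ is homotopic into $A$ rel endpoints. So in the universal cover, the ends of a lift of $\alpha$ lie in $\tilde P\cap\tilde A$, for suitable components $\tilde P,\tilde A$ of the preimages.

A lifted cut meets $\tilde A$ in at most one line. For a floor, this is because distinct boundary lines have non-commuting stabilizers, whereas $\pi_1A$ is abelian. For an annulus, its other boundary circle is outer. A path in $\tilde A$ that leaves $\tilde P$ returns through the same lifted cut, hence through the same line. So $\tilde P\cap\tilde A$ is connected, which proves the claim.

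Thus boundary components correspond bijectively, with degree one. The non-outer components of $\partial X_\infty$ are chains of essential annuli, so they are tori or open annuli. Their images have the same type, by properness, (T1) and $\pi_1$-injectivity. A proper degree-one map of tori or of open annuli is properly homotopic to a homeomorphism. Extend these homotopies over a collar, and push the interior off the boundary. ∎

## 6. Straightening over one ball

**Lemma 8.** *Let $g:(P,\partial P)\to(C,\partial C)$ be a $\pi_1$-injective map of degree $\pm1$ between compact connected irreducible 3-manifolds with non-empty boundary. Suppose $g|_{\partial P}$ is a homeomorphism over a compact subsurface $A\subset\partial C$, with preimage $A'$. Then $g$ is homotopic rel $A'$ to a homeomorphism, through maps taking $\overline{\partial P\setminus A'}$ into $\overline{\partial C\setminus A}$.*

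*Proof.* Both manifolds are aspherical, so $g$ is a homotopy equivalence by (T1). By Lefschetz duality and the five lemma, $g|_{\partial P}$ is a homology isomorphism. So it matches boundary components of equal genus, with degree $\pm1$.

Let $V$ be a component of $\overline{\partial C\setminus A}$. Since $g|_{\partial P}$ is a homeomorphism over $\partial V$, exactly one component $V'$ of $\overline{\partial P\setminus A'}$ maps to $V$, and it does so with degree $\pm1$. Hence $\chi(V')\le\chi(V)$. The sums of these Euler characteristics agree, so $V'\cong V$. By (T3), each map $V'\to V$ is a homotopy equivalence. Apply (T4) first to these surfaces and then to $P$. ∎

Call a compact connected 3-dimensional submanifold *good* if its frontier is a properly embedded $\pi_1$-injective surface with no sphere components. In an irreducible manifold, good submanifolds are irreducible and $\pi_1$-injective.

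**Proposition 9.** *For every limit, $Y_\infty$ is exhausted by good submanifolds. For every compact $C_0\subset Y_\infty$, a compactly supported homotopy makes $f_\infty$ a PL homeomorphism over $C_0$.*

*Proof.* Drop the subscripts, and let $g:X\to Y$ be a PL map given by Corollary 7.

*Exhaustion.* Let $C_1\subset Y$ be a compact connected submanifold containing an essential loop. Choose a finite union of pieces $P_1$ that is a neighbourhood of $g^{-1}(C_1)$. Choose a compact submanifold $C_2$ that is a neighbourhood of $C_1\cup g(P_1)$.

Let $\beta$ be a loop on $\operatorname{Fr}C_2$ that is trivial in $Y$. Perturb it to be embedded in the interior of $Y$ and transverse to $g$. Since $\deg g=1$, some component $\alpha$ of $g^{-1}(\beta)$ maps to $\beta$ with degree $q\ne0$. The loop $\alpha$ misses $P_1$ and is trivial in $X$. By (1), it is trivial in $\overline{X\setminus P_1}$. Hence $\beta^q$ is trivial in $Y\setminus C_1$.

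Compress $\operatorname{Fr}C_2$ until it is $\pi_1$-injective in $Y\setminus C_1$. Every loop on the new surface is homotopic in $Y\setminus C_1$ to a loop on the old one. Surface groups are torsion-free, so the previous paragraph shows that the new surface is $\pi_1$-injective in $Y$. Keep the region containing $C_1$, and fill its frontier spheres with balls. The result is good.

*Straightening.* We may now assume $C_0$ is good. Choose a finite connected union of pieces $P_0$ that is a neighbourhood of $g^{-1}(C_0)$, and a good neighbourhood $C$ of $g(P_0)$.

Make $g$ transverse to $\operatorname{Fr}C$. Then compress $g^{-1}(\operatorname{Fr}C)$ and remove its spheres by the usual surgery on maps [H1, Lemma 6.5], working rel $\partial X$. By (1), the discs and balls needed can be taken in $X\setminus P_0$. The new values can be taken in $Y\setminus C_0$, since the components of $Y\setminus(C_0\cup\operatorname{Fr}C)$ have $\pi_2=0$. Each surgery is realized by a compactly supported homotopy, since $Y$ is aspherical. Thus $g|_{P_0}$ and $g^{-1}(C_0)$ do not change.

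The component $P$ of $g^{-1}(C)$ containing $P_0$ is now good. It contains all of $g^{-1}(C_0)$, so $g:P\to C$ has degree one. Lemma 8, with $A=C\cap\partial Y$, deforms this map to a homeomorphism. The homotopy keeps $\operatorname{Fr}P$ in $\operatorname{Fr}C$, so it extends over $X\setminus P$ with values outside $C_0$. The resulting map is a homeomorphism over $C_0$.

Finally, let $f_t$ be the entire proper homotopy, starting from $f$. The points whose tracks meet $C_0$ form a compact set. Choose a compactly supported PL function $\lambda:X\to[0,1]$ equal to $1$ on this set. Then $x\mapsto f_{\lambda(x)}(x)$ is the required map. ∎

**Corollary 10.** *There is a uniform increasing function $\phi$ with the following property. For every model map $f:X\to Y$, every $y\in Y$ and every $r$, there is a good submanifold $C$ with*
$$B(y,r)\subset C\subset B(y,\phi(r)),$$
*and a homotopy making $f$ a PL homeomorphism over a neighbourhood of $C$. All non-constant tracks lie in $B(y,\phi(r))$. For each $r$, finitely many combinatorial types of $C$ and of the modified map suffice.*

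*Proof.* The pointed limits, which include the model maps themselves, form a compact space, since it is an inverse limit of finite sets. For each limit, Proposition 9 gives such a $C$ and such a homotopy, involving only finite subcomplexes.

The same data work for every model map that agrees with this limit on a sufficiently large ball. Indeed, Proposition 6 excludes other preimages of points near $C$. The preimage of $\operatorname{Fr}C$ is $\pi_1$-injective in a finite union of pieces, hence in $X$ by (1). So $C$ is good in $Y$ by Proposition 4. Now take a finite subcover. ∎

## 7. Straightening everywhere

**Lemma 11.** *For all $w$ and $\Lambda$ there is $R$ with the following property. Every graph of width at most $w$ has a family of "walls", each consisting of at most $w$ edge midpoints, such that distinct walls are more than $\Lambda$ apart and each component of the complement of the walls has at most $R$ vertices.*

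*Proof.* Ignore loops, so that valences are at most $2w$. We induct on $w$, the case $w=0$ being trivial. We may assume the graph $G$ is connected and its vertices form an interval in $\mathbb Z$. For a gap $t$, let $W_t$ be the set of midpoints of edges crossing $t$.

Start at any gap $t_0$. Let $t_{i+1}$ be the first gap above $t_i$ with $d(W_{t_i},W_{t_{i+1}})>\Lambda$, for as long as one exists. Proceed likewise downwards from $t_0$. Take the sets $W_{t_i}$ as walls. They are pairwise more than $\Lambda$ apart, since each separates the lower vertices from the higher ones.

Consider the subgraph spanned by the vertices between two successive chosen gaps, or beyond an extreme one. Let $W$ be the union of its one or two bounding walls. By construction, every gap in this subgraph is crossed by an edge of $G$ whose midpoint is within $\Lambda$ of $W$. Deleting all such edges therefore leaves a graph of width at most $w-1$.

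Choose walls in this smaller graph by induction, and discard those within $2\Lambda$ of $W$ in $G$. A path of length $\Lambda$ from a remaining wall reaches neither $W$ nor a deleted midpoint. So the separation condition holds in $G$. In each subgraph, only boundedly many edges were deleted and only boundedly many walls discarded. So the complementary components still have bounded size. ∎

**Proof of Theorem 1.** Let $w$ be the bound of Lemma 2. Apply Lemma 11 to the dual graph, with $\Lambda$ to be chosen. Each wall is a set of at most $w$ cuts. For each cut $F$ in a wall, choose a point $y_F\in f(F)$.

*Step 1: balls that cut $Y$ into bounded parts.* Given a path in $Y$, choose preimages of points spaced at most one unit apart along it. By Proposition 6, consecutive preimages are joined by paths of bounded length. The resulting path in $X$ has image uniformly close to the given path. So there is a uniform $r_0$, independent of $\Lambda$, such that if the given path avoids all the balls $B(y_F,r_0)$, then the path in $X$ avoids all walls. Hence the components of $Y\setminus\bigcup B(y_F,r_0)$ have diameter bounded in terms of $\Lambda$.

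*Step 2: separating the balls.* Put $r_{j+1}=r_j+2\phi(r_j)$. By Proposition 6, we can fix a uniform $\Lambda$ so that points $y_F$ from different walls are more than $2\phi(r_w)$ apart.

Treat each wall separately, starting with radius $r_0$. If the current radius is $r_j$ and two centres are within $2\phi(r_j)$, discard one of them and pass to radius $r_{j+1}$. The new balls cover the old ones, and the process stops after fewer than $w$ steps.

We obtain balls $B(y_\ell,R_\ell)$ with $R_\ell\in\{r_0,\dots,r_w\}$. Their complement has uniformly bounded components, and the enlarged balls $B(y_\ell,\phi(R_\ell))$ are pairwise disjoint.

*Step 3: straightening over the balls.* Apply Corollary 10 to all these balls at once. The homotopies do not interact. They give a finite-type map $g$ that is a homeomorphism over a neighbourhood of disjoint good submanifolds $C_\ell\supset B(y_\ell,R_\ell)$.

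*Step 4: filling in.* Let $Z$ be the closure of a component of $Y\setminus\bigcup C_\ell$, and let $P=g^{-1}(Z)$. Both have bounded size, by Steps 1 and 2 and Proposition 6.

The manifold $P$ is connected and maps to $Z$ with degree $\pm1$. This is clear if $Z=Y$. Otherwise each component of $P$ has non-empty frontier, and $g$ is a homeomorphism over a neighbourhood of $\operatorname{Fr}Z$. So each component has degree $\pm1$ and maps onto $Z$. Points of $\operatorname{Fr}Z$ have only one preimage, so there is only one component.

Both $P$ and $Z$ are good, so $g|_P$ is $\pi_1$-injective by Proposition 4. Lemma 8, with $A=\operatorname{Fr}Z\cup(Z\cap\partial_oY)$, deforms it to a PL homeomorphism $P\to Z$ without changing it over $A$.

There are only finitely many combinatorial types of $(P,Z,A,g|_P)$, over all $\rho$. Choose one homeomorphism for each type. Together with $g$ over the $C_\ell$, these form a finite-type homeomorphism $X\to Y$ homotopic to $f$. Extend it by $f$ on $\{s\ge2\}$.

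The result is a uniformly bi-Lipschitz homeomorphism $M[k]\to N[k]$. It is properly homotopic to Minsky's map, so it preserves marking and orientation. It has the same conformal extension at infinity. ∎

## 8. The ending lamination theorem

For completeness we recall the standard deduction.

**Corollary 12.** *Kleinian surface groups with the same end invariants are conjugate.*

*Proof.* Use the same model for both groups. Theorem 1 gives a marking-preserving bi-Lipschitz homeomorphism $N[k]\to N'[k]$ that is conformal at infinity. Extend it over the cusps along geodesic rays.

On the boundary of a solid tube the map preserves meridians. A tube of radius $R$ has meridian length $2\pi\sinh R$, so corresponding radii differ by a bounded amount. Let $2\delta>0$ be a lower bound for all the radii. In the tube metric $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2$, radial extension with an affine change of $r$ is uniformly bi-Lipschitz on $\{r\ge\delta\}$.

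Removing disjoint $\delta$-neighbourhoods of geodesics changes distances in $\mathbb H^3$ by a bounded factor. So the extended map lifts to an equivariant quasi-isometry of $\mathbb H^3$. Its boundary map is a quasiconformal conjugacy that is conformal on the domain of discontinuity. By Sullivan's theorem [Su], such a conjugacy of finitely generated Kleinian groups is Möbius. ∎

## References

- **[B1]** B. Bowditch, *The ending lamination theorem*, preprint, University of Warwick.
- **[B2]** B. Bowditch, *Bilipschitz triangulations of riemannian manifolds*, preprint, University of Warwick.
- **[BCM]** J. Brock, R. Canary, Y. Minsky, *The classification of Kleinian surface groups, II*, Ann. of Math. 176 (2012), 1–149.
- **[BMM]** J. Brock, H. Masur, Y. Minsky, *Asymptotics of Weil–Petersson geodesics II*, Geom. Funct. Anal. 21 (2011), 820–850.
- **[BT]** E. Brown, T. Tucker, *On proper homotopy theory for noncompact 3-manifolds*, Trans. Amer. Math. Soc. 188 (1974), 105–126.
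- **[H1]** J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, 1976.
- **[H2]** J. Hempel, *Residual finiteness for 3-manifolds*, in Ann. of Math. Studies 111, 1987.
- **[LT]** J. Luukkainen, P. Tukia, *Quasisymmetric and Lipschitz approximation of embeddings*, Ann. Acad. Sci. Fenn. A I 6 (1981), 343–367.
- **[MM]** H. Masur, Y. Minsky, *Geometry of the complex of curves II*, Geom. Funct. Anal. 10 (2000), 902–974.
- **[Mi]** Y. Minsky, *The classification of Kleinian surface groups, I*, Ann. of Math. 171 (2010), 1–107.
- **[Mo]** B. Modami, *Asymptotics of a class of Weil–Petersson geodesics and divergence of Weil–Petersson geodesics*, Algebr. Geom. Topol. 16 (2016); arXiv:1401.3234.
- **[R]** M. Rees, *The Ending Laminations Theorem direct from Teichmüller geodesics*, arXiv:math/0404007.
- **[SW]** A. Shapiro, J. H. C. Whitehead, *A proof and extension of Dehn's lemma*, Bull. Amer. Math. Soc. 64 (1958), 174–178.
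- **[So]** T. Soma, *Geometric approach to Ending Lamination Conjecture*, arXiv:0801.4236.
- **[Su]** D. Sullivan, *On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions*, in Ann. of Math. Studies 97, 1981.
- **[V]** J. Väisälä, *Piecewise linear approximation of lipeomorphisms*, Ann. Acad. Sci. Fenn. A I 3 (1977), 377–383.
- **[W]** F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968), 56–88.
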